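\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On the recovery of sound speed and damping below an interface
from a single plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation in three dimensions with a bounded inhomogeneity
lying below a plane interface between two media of different sound speeds.
One plane wave is sent from above and its time trace is recorded on an
arbitrarily small piece of the interface.
We prove that this trace determines the sound speed $c(x)$ together with the
coefficient and the order of a damping term $b(x)\partial_t^\alpha u$,
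$0<\alpha<2$, whenever $b\ge0$ does not vanish identically.
The coefficients need only be bounded and measurable, and no smallness,
symmetry or convexity is assumed.
Uniqueness also holds for fractional Zener damping of known irrational order,
and for the undamped equation with a contrast of one sign.
The proof treats a logarithmic term in the layered Green's function as an
independent variable and takes residues in that variable.
\end{abstract}

\noindent{\small{\bf Keywords:} Inverse problems, single measurement,
layered medium, fractional damping.}

\noindent{\small{\bf AMS classification:} 35R30, 35L05, 35R11, 86A22.}

\section{Introduction}

Imaging a buried object with one incident pulse leads to the problem of
finding the sound speed $c(x)$ and the damping operator $D$ in
\begin{equation}\label{pde}
c(x)^{-2}u_{tt}-\triangle u+Du=0\ \mbox{ in }\R^3\times\R,
\qquad u=u^0\ \mbox{ for }t\le0,
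\end{equation}
from the observations
\begin{equation}\label{obs}
u(x,t),\qquad x\in\Sigma,\quad t>t_0 .
\end{equation}
The object lies below the plane $x_3=0$, which separates two homogeneous media
with different sound speeds.
The field $u^0$ is a single plane wave arriving from above, $\Sigma$ is a
nonempty open subset of the plane, and $t_0\ge0$ is arbitrary.

Uniqueness of a multidimensional sound speed from one incident wave is a
long-standing question, and there are several obstacles.
The data depend on only as many variables as $c$ does, which excludes methods
based on the full Dirichlet-to-Neumann map.
The object is initially at rest, whereas the Carleman method of Bukhgeim and
Klibanov \cite{BK} needs an initial state without zeros.
Finally, the unknown enters the principal part, so rays may focus or be
trapped, and they are seen from one side only.

For one-sided data, injectivity is known for linearisations at stratified
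media \cite{SS} and for coefficients that are analytic in the horizontal
variables \cite{Rom}.
Rakesh and Salo \cite{RS1,RS2} recovered a smooth potential, at constant
speed, from two opposite plane waves, and from one wave under a symmetry or
horizontal control condition.
In \cite{RS1} they list the one-sided problem as open even for a potential
and point out that an unknown speed is harder.
Variable speeds are treated in \cite{ORS} with finitely many waves, under
pseudoconvexity and in the absence of caustics.
For recent work on the support of a potential and on problems with a single
point source see \cite{HZZZ,KLN,KLNR}.
We know of no earlier global uniqueness theorem for general nonanalytic sound
speeds in three dimensions from one plane wave.

Our starting point is an argument of Kaltenbacher and Rundell \cite{KR} for a
linearised problem in fractionally damped nonlinear acoustics.
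In the Laplace transform of a single time trace, different modes have
different poles, and each residue isolates one mode provided the excitation
does not vanish there.
Our problem has continuous spectrum, so we look for poles in another variable.
The interface contributes a term in $s^2\log s$ to the Green's function,
where $s$ is the Laplace parameter.
We show that this factor can be replaced by a free complex variable $z$.
The poles in $z$ fall into separate groups, and their residues yield one
harmonic polynomial of every degree.
These suffice for the full nonlinear problem.

The use of low frequencies to reach products of harmonic functions goes back
to Lavrent'ev \cite{Lav}; see also \cite{LU}, and \cite{Cal,Kok} for
completeness of such products.
The way the logarithm couples to the scatterer has a known counterpart in
even-dimensional free space, where the scattering matrix governs continuation
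to other sheets \cite{CH}.

Section~\ref{sec:model} describes the damping models, and
section~\ref{sec:forward} analyses the Green's function and the poles.
In section~\ref{sec:inj} we prove that \eqref{obs} determines $c$, $b$ and
$\alpha$ for every bounded measurable medium with $D=b\partial_t^\alpha$,
$0\le b\not\equiv0$ (Theorem~\ref{th:S}).
Theorem~\ref{th:FZ} and Corollary~\ref{cor} cover the Zener and undamped
equations.
Section~\ref{sec:ill} explains the limits of the result.

\section{The Imaging Problem}\label{sec:model}

Write $x=(x',x_3)$.
The known background speed is $c_0=1/p_\pm$ for $\pm x_3>0$, with positive
constants
\[
p_+\neq p_- .
\]
Let $\Omega$ be a bounded open set whose closure lies in $\{x_3<0\}$.
We assume that $c>0$, that $c,1/c\in L^\infty$, and that $c=c_0$ outside
$\Omega$.
The contrast is $m=c^{-2}-c_0^{-2}$.

Fix $\eta_0\in\R^2$ with $|\eta_0|<\min p_\pm$; normal incidence is
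$\eta_0=0$.
With $\nu_\pm=(p_\pm^2-|\eta_0|^2)^{1/2}$ and $\tau=2\nu_+/(\nu_++\nu_-)$,
the background wave is
\[
u^0=\begin{cases}
\chi(t+\eta_0\cdot x'+\nu_+x_3)+(\tau-1)\chi(t+\eta_0\cdot x'-\nu_+x_3),&x_3>0,\\
\tau\,\chi(t+\eta_0\cdot x'+\nu_-x_3),&x_3<0.
\end{cases}
\]
The pulse $\chi\in C_c^\infty(\R)$ is any nonzero function, delayed so that
$u^0=0$ in $\Omega$ for $t\le0$.

We consider two types of damping; see \cite{KR} for their physical background.
Their coefficients are bounded, measurable and zero outside $\Omega$.
Since $u$ starts from rest in $\Omega$, $\partial_t^\alpha$ may be read in
either the Caputo or the Riemann--Liouville sense.
\begin{itemize}
\item Damping of Szabo type ({\sc s}):
\[
D=b(x)\partial_t^\alpha,\qquad b\ge0,\quad 0<\alpha<2 .
\]
The case $\alpha=1$ is the classical absorbing medium.
\item Fractional Zener damping ({\sc fz}):
\[
D=-b_1(x)\partial_t^\alpha\triangle+c^{-2}b_2(x)\partial_t^{2+\alpha},
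\qquad b_1\ge b_2\ge0,\quad 0<\alpha\le1 .
\]
This includes the Caputo--Wismer model, $b_2=0$, and the undamped equation.
\end{itemize}

Let $\mathcal P_\ell$ be the space of harmonic polynomials on $\R^3$ of degree
at most $\ell$.
Let $\mathcal H_\ell$ be spanned by $\mathcal P_\ell$ and the homogeneous
harmonic polynomials of degree $\ell+1$ that are odd in $x_3$, and put
$\mathcal H_{-1}=\{0\}$.
We call a real function $q_0\in L^\infty(\Omega)$ \emph{nondegenerate} if the
bilinear form $(h,h')\mapsto\int_\Omega q_0hh'\,dx$ is nondegenerate on every
$\mathcal P_\ell$ and every $\mathcal H_\ell$.

A nonzero polynomial vanishes only on a null set, so every $q_0\not\equiv0$ of
one sign is nondegenerate.
Also, for arbitrary real $q_0$, the function $q_0+\theta1_\Omega$ is
nondegenerate for all but countably many $\theta\in\R$, because each Gram
determinant is a nonzero polynomial in $\theta$.

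\section{Analysis of the forward problem}\label{sec:forward}

Taking the Laplace transform of the equation for $v=u-u^0$ gives
\begin{equation}\label{helm}
(-\triangle+s^2c_0^{-2}+q_s)\hat v=-q_s\hat u^0,\qquad q_s=Q(s,s^\alpha),
\end{equation}
where $Q$ vanishes outside $\Omega$ and, in $\Omega$,
\begin{equation}\label{Q}
Q(s,w)=\begin{cases}s^2m+wb&\mbox{for {\sc s}},\\
s^2m_w&\mbox{for {\sc fz}},\end{cases}
\qquad m_w=c^{-2}\,\frac{1+b_2w}{1+b_1w}-p_-^2 .
\end{equation}
In both cases $Q$ is holomorphic near $0\in\C^2$, with values in
$L^\infty(\Omega)$, and $Q(0,0)=0$.
In $\Omega$ we have
\[
\hat u^0=\tau\hat\chi(s)e_s,\qquad e_s(x)=e^{s(\eta_0\cdot x'+\nu_-x_3)},
\qquad \hat\chi(s)=\int_\R e^{-st}\chi(t)\,dt .
\]
The entire function $\hat\chi$ has no zeros for small $s>0$.

For $\Re s>0$ and $\varphi\in H^1(\R^3)$ there is the energy estimate
\[
\Re\Bigl(\bar s\int|\nabla\varphi|^2+(s^2c_0^{-2}+q_s)|\varphi|^2\Bigr)
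\ge\Re s\int|\nabla\varphi|^2+\frac{|s|^2}{C(1+|s|)}|\varphi|^2 .
\]
For {\sc s} it follows from $\Re(\bar ss^\alpha)\ge0$.
For {\sc fz} it holds because $r=(1+b_2s^\alpha)/(1+b_1s^\alpha)$ satisfies
$|\arg(sr)|\le|\arg s|$ and $|r|\ge(1+b_1|s|^\alpha)^{-1}$.
By the Lax--Milgram lemma, \eqref{helm} has a unique solution in $H^2(\R^3)$.
The solution operator is holomorphic in $s$ and polynomially bounded on each
half plane $\Re s\ge\varepsilon>0$, where $\|\hat u^0\|_{L^2(\Omega)}$ decays
faster than any power of $|s|$.
Inverting the transform, and writing $G_s=(-\triangle+s^2c_0^{-2})^{-1}$,
we obtain the following.

\begin{proposition}\label{prop:fwd}
Problem \eqref{pde} has exactly one solution $u=u^0+v$ such that
$v\in C^\infty(\R;H^2(\R^3))$ and all its time derivatives are
$O(e^{\varepsilon t})$ for every $\varepsilon>0$.
For small $s>0$,
\[
\hat v=-\tau\hat\chi(s)\,G_s(q_sU),\qquad\mbox{where}\quad
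U+G_s(q_sU)=e_s\ \mbox{ in }\Omega .
\]
\end{proposition}

\subsection{The Green's function at low frequency}

Let $\omega$ be the probability distribution on $\R^2$ of
\[
\eta=\bigl((1-\sigma^2)p_-^2+\sigma^2p_+^2\bigr)^{1/2}(\cos\vartheta,\sin\vartheta),
\]
where $\vartheta$ is uniform and, independently, $\sigma\in(-1,1)$ has density
$\frac8\pi\sigma^2\sqrt{1-\sigma^2}$.
Then $\omega$ is rotation invariant and has a positive density on the annulus
with radii $p_\pm$.
For $\xi\in\C^2$ and $\mu^2=s^2p_-^2-\xi\cdot\xi$ put
\[
\mathcal C(x;\xi,s)=e^{\xi\cdot x'}\cosh(\mu x_3),\qquad
\mathcal S(x;\xi,s)=e^{\xi\cdot x'}\frac{\sinh(\mu x_3)}{\mu}.
\]
Both are entire in all variables.
Let $L_s$ be the operator, acting on $L^2(\Omega)$, with kernel
\begin{equation}\label{L}
L_s(x,y)=\int\bigl[\mathcal C(x;s\eta,s)\,\mathcal S(y;-s\eta,s)
+\mathcal S(x;s\eta,s)\,\mathcal C(y;-s\eta,s)\bigr]\,d\omega(\eta).
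\end{equation}

\begin{lemma}\label{lem:green}
Let $K\subset\{x_3\le0\}$ be compact.
There are operators $N_s:L^2(\Omega)\to C(K)$, holomorphic near $s=0$, such
that for small $s>0$
\[
G_s=N_s+z_sL_s,\qquad z_s=\frac{p_+^2-p_-^2}{16\pi}\,s^2\log s .
\]
\end{lemma}

\begin{proof}
Put $\mu_\pm=(|\xi|^2+s^2p_\pm^2)^{1/2}$ for $\xi\in\R^2$.
For $x_3\le0$ and $y_3<0$, the Fourier transform of the kernel of $G_s$ with
respect to $x'-y'$ is
\begin{equation}\label{somm}
\frac{e^{-\mu_-|x_3-y_3|}-e^{\mu_-(x_3+y_3)}}{2\mu_-}
+\frac{e^{\mu_-(x_3+y_3)}}{\mu_-+\mu_+}.
\end{equation}
This is Sommerfeld's representation (see \cite{Bre}), found by matching the
value and the derivative at $x_3=0$.
The first fraction gives $e^{-sp_-|x-y|}/(4\pi|x-y|)$ minus its mirror image,
which defines an entire family of operators.
In the second we use polar coordinates and take $\mu=\mu_-$ as the variable of
integration.
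With $\beta^2=p_-^2-p_+^2$ the result is
\[
\frac1{2\pi}\int_{sp_-}^\infty A(\mu,s)\,g(s/\mu)\,d\mu,\qquad
A(\mu,s)=J_0\Bigl(|x'-y'|\sqrt{\mu^2-s^2p_-^2}\Bigr)e^{\mu(x_3+y_3)},
\]
where, by the binomial series,
\[
g(t)=\frac1{1+\sqrt{1-\beta^2t^2}}=\sum_{j\ge0}g_jt^{2j}\quad(|\beta t|<1),
\qquad
g_j=\frac{\beta^{2j}}\pi\int_{-1}^1\sigma^{2j}\sqrt{1-\sigma^2}\,d\sigma .
\]
The function $A=\sum_kA_k(s)\mu^k$ is entire in $(\mu,s)$.
All bounds below are uniform for $x\in K$ and $y\in\Omega$.

Choose $M>\max(p_-,|\beta|)$ and split the integral at $sM$ and at $1$.
The first piece is $s\int_{p_-}^MA(st,s)g(1/t)\,dt$, which is entire.
The last piece is holomorphic for $|s|<1/M$.
Indeed $x_3+y_3$ is negative and bounded away from zero,
$|J_0(\zeta)|\le e^{|\Im\zeta|}$, and $|\Im(\mu^2-s^2p_-^2)^{1/2}|\le|s|p_-$.
Termwise integration of the middle piece gives
\[
\sum_{k\ne2j-1}g_jA_k(s)\,\frac{s^{2j}-(sM)^{k+1}M^{-2j}}{k-2j+1}
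-\log(sM)\sum_{j\ge1}g_js^{2j}A_{2j-1}(s).
\]
Both series converge normally for $|s|<1/M$, since $|g_j|\le|\beta|^{2j}$.
If $A_{\rm odd}$ denotes the odd part of $A$ in $\mu$, the second series equals
\[
\frac1\pi\int_{-1}^1\sqrt{1-\sigma^2}\;s\beta\sigma\,
A_{\rm odd}(s\beta\sigma,s)\,d\sigma=\frac{s^2\beta^2}8\,L_s(x,y).
\]
Here we used $p_-^2-\beta^2\sigma^2=|\eta|^2$, the addition formula for
$\sinh$, and the fact that $J_0(is|\eta||x'-y'|)$ is the mean of
$e^{s\eta\cdot(x'-y')}$ over $\vartheta$.
The coefficient of $\log s$ in $G_s$ is therefore $-\beta^2s^2L_s/(16\pi)$.
\end{proof}

From now on we take $\Sigma$ bounded, as we may, and
$K=\overline\Omega\cup\overline\Sigma$.

\subsection{Location of the poles and their residues}

In this subsection $q_s\in L^\infty(\Omega)$ is any family for which
\begin{equation}\label{lead}
s^{-\gamma}q_s\to q_0\ \mbox{ in }L^\infty(\Omega)\mbox{ as }s\downarrow0,
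\qquad\gamma>0,\quad q_0\mbox{ nondegenerate}.
\end{equation}
For small $s>0$ define
\begin{equation}\label{TH}
T_s=q_s(I+N_sq_s)^{-1},\qquad H_s(z)=(I+zL_sT_s)^{-1}e_s\in L^2(\Omega).
\end{equation}
Since $L_s$ is compact, $H_s$ is meromorphic in $z\in\C$.
Let $\mathcal R_s\subset L^2(\Omega)$ be the linear span of the coefficients
of its principal parts at all of its poles.
We shall find harmonic polynomials among the limits of elements of
$\mathcal R_s$.

We first expand $L_s$ and $e_s$.
Let the column $P_j(\eta)\in\R^{j+1}$ list an orthonormal basis, in
$L^2(\omega)$, of the polynomials of degree at most $j$ that are orthogonal to
all polynomials of lower degree.
By symmetry, $P_j(-\eta)=(-1)^jP_j(\eta)$.
The excitation condition of \cite{KR} here takes the form
\begin{equation}\label{excite}
P_\ell(\eta_0)\neq0\quad\mbox{for every even }\ell,
\end{equation}
and it always holds.
If $\eta_0\ne0$, the polynomial $(\eta_1+i\eta_2)^\ell$ is orthogonal to lower
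degrees by rotation invariance and does not vanish at $\eta_0$.
If $\eta_0=0$, take $\pi_{\ell/2}(|\eta|^2)$, where $\pi_k$ is the orthogonal
polynomial of degree $k$ for the distribution of $|\eta|^2$.
Averaging over rotations shows that this is orthogonal to lower degrees.
The zeros of $\pi_k$ lie between $p_+^2$ and $p_-^2$, so $\pi_k(0)\ne0$.

Define rows of $2j+2$ functions by
\[
\Phi_j(x;s)=s^{-j}\int\bigl(\mathcal C(x;s\eta,s)P_j(\eta)^T,\
\mathcal S(x;s\eta,s)P_j(\eta)^T\bigr)\,d\omega(\eta).
\]
We regard $\Phi_j$ as a map $\C^{2j+2}\to L^2(\Omega)$, with transpose
$\Phi_j'f=\int_\Omega\Phi_j^Tf\,dx$.
Taylor terms of degree less than $j$ in $\eta$ integrate to zero, so $\Phi_j$
has a uniform limit $\Phi_j^0$ as $s\downarrow0$.
It comes from the terms of degree $j$ in $\eta$ of the harmonic functions
$e^{\eta\cdot x'}\cos(|\eta|x_3)$ and $e^{\eta\cdot x'}\sin(|\eta|x_3)/|\eta|$.

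The traces on $x_3=0$ of the first $j+1$ entries of $\Phi_j^0$, and the normal
derivatives of the last $j+1$, are the entries of
$\frac1{j!}\int(\eta\cdot x')^jP_j\,d\omega$.
These form a basis of the homogeneous polynomials of degree $j$ in $x'$,
because a combination of the entries of $P_j$ that is orthogonal to every
$(\eta\cdot x')^j$ is orthogonal to itself.
Hence the first half of $\Phi^0_j$ is a basis of the homogeneous harmonic
polynomials of degree $j$ that are even in $x_3$.
The second half is a basis of those of degree $j+1$ that are odd in $x_3$.
In particular, $\Phi_0^0,\dots,\Phi_\ell^0$ together form a basis of
$\mathcal H_\ell$.

Fix an even $\ell$.
As functions of $\eta$ on bounded sets, $\mathcal C(x;s\eta,s)$ and
$\mathcal S(x;s\eta,s)$ differ by $O(s^{\ell+1})$ from their Taylor polynomials
of degree $\ell$.
The same is therefore true for their $L^2(\omega)$ projections onto polynomials
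of degree at most $\ell$.
The cross terms between projections and remainders vanish in \eqref{L}.
Since $e_s=\mathcal C(\cdot;s\eta_0,s)+s\nu_-\mathcal S(\cdot;s\eta_0,s)$, we get
\begin{equation}\label{exp}
L_s=\sum_{j\le\ell}s^{2j}\Phi_jE_j\Phi_j'+O(s^{2\ell+2}),\qquad
e_s=\sum_{j\le\ell}s^j\Phi_j\mathbf a_j+O(s^{\ell+1}),
\end{equation}
in operator norm and in $L^2(\Omega)$ respectively, where
\[
E_j=(-1)^j\begin{pmatrix}0&I\\I&0\end{pmatrix}=E_j^{-1},\qquad
\mathbf a_j=\begin{pmatrix}P_j(\eta_0)\\ s\nu_-P_j(\eta_0)\end{pmatrix}.
\]

Now put $z=\lambda s^{-\gamma-2\ell}$, with $\lambda$ in a compact subset of
$\C\setminus\{0\}$.
Write $h=s^{-\ell}H_s(z)$ and $T^\circ=s^{-\gamma}T_s$, so that $T^\circ$ tends
in norm to multiplication by $q_0$.
By \eqref{exp}, the equation $(I+zL_sT_s)H_s=e_s$ reads
\[
(I+R_s)h=\sum_{j\le\ell}\Phi_j\mathbf y_j+r_s,\qquad
\mathbf y_j=s^{j-\ell}\mathbf a_j-\lambda s^{2j-2\ell}E_j\Phi_j'T^\circ h,
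\]
with an operator $R_s=O(s^2)$ and a function $r_s=O(s)$.
Eliminating $h$ gives the equivalent finite system
\begin{equation}\label{sys}
s^{2(\ell-j)}E_j\mathbf y_j
+\lambda\Phi_j'T^\circ(I+R_s)^{-1}\Bigl(\sum_{i\le\ell}\Phi_i\mathbf y_i+r_s\Bigr)
=s^{\ell-j}E_j\mathbf a_j,\qquad0\le j\le\ell .
\end{equation}
Its coefficients and right hand side converge as $s\downarrow0$.
With $h^0=\sum_i\Phi_i^0\mathbf y_i$ and $\mathbf a=\mathbf a_\ell|_{s=0}$, the
limit system is
\begin{equation}\label{limsys}
\lambda(\Phi_j^0)'(q_0h^0)=0\quad(j<\ell),\qquad
E_\ell\mathbf y_\ell+\lambda(\Phi_\ell^0)'(q_0h^0)=E_\ell\mathbf a .
\end{equation}

By nondegeneracy on $\mathcal H_{\ell-1}$, each entry of $\Phi_\ell^0$ can be
corrected by a unique element of $\mathcal H_{\ell-1}$ so that it becomes
$q_0$-orthogonal to $\mathcal H_{\ell-1}$.
Call the corrected row $\Psi$ and put $B=\int q_0\Psi^T\Psi\,dx$.
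Nondegeneracy on $\mathcal H_\ell$ shows that $B$ is invertible.
Nondegeneracy on $\mathcal P_\ell$ shows the same for its upper left block
$B_{11}$ of size $\ell+1$.
System \eqref{limsys} says exactly that
\[
h^0=\Psi\mathbf y_\ell,\qquad(I+\lambda E_\ell B)\mathbf y_\ell=\mathbf a .
\]

Choose a closed annulus $\Lambda$ centred at $0$ whose interior contains all
zeros of $\det(I+\lambda E_\ell B)$.
For $\lambda\in\partial\Lambda$ and small $s$, the matrix of \eqref{sys} is
invertible.
Then $I+zL_sT_s$ is injective, hence invertible, and uniformly on
$\partial\Lambda$
\[
s^{-\ell}H_s(\lambda s^{-\gamma-2\ell})\to\Psi(I+\lambda E_\ell B)^{-1}\mathbf a .
\]
Thus the poles belonging to the index $\ell$ have modulus of order
$s^{-\gamma-2\ell}$, and different indices give separate groups.
Summing residues over one group, we obtain for $k=0,1$
\begin{equation}\label{res}
\frac{s^{-\ell}}{2\pi i}\oint_{\partial\Lambda}
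H_s(\lambda s^{-\gamma-2\ell})\,\frac{d\lambda}{\lambda^{k+1}}
\ \longrightarrow\ -\Psi(-E_\ell B)^k\mathbf a .
\end{equation}
Indeed, in the limit the outer circle contributes zero and the inner circle
gives minus the $k$th Taylor coefficient at $\lambda=0$.
The left side of \eqref{res} belongs to $\mathcal R_s$.

For $k=0$ the limit lies in $\mathcal P_\ell$, and its even part has degree
exactly $\ell$ by \eqref{excite}.
For $k=1$, the lower half of the vector $E_\ell B\mathbf a$ is
$B_{11}P_\ell(\eta_0)\ne0$, so the limit has degree exactly $\ell+1$.
Letting $\ell$ run through the even numbers proves the next statement.

\begin{proposition}\label{prop:res}
Assume \eqref{lead}.
For every integer $d\ge0$ there is a harmonic polynomial $h_d$ of degree
exactly $d$, and there are $h_{d,s}\in\mathcal R_s$, such that
$h_{d,s}\to h_d$ in $L^2(\Omega)$ as $s\downarrow0$.
\end{proposition}

\section{Injectivity of the forward operator}\label{sect:inject}

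Suppose that two media, the second marked by a tilde, give the same
observations \eqref{obs}.
For small $(s,w,z)\in\C^3$ let
\[
U(s,w,z)=\bigl(I+(N_s+zL_s)Q(s,w)\bigr)^{-1}e_s,
\]
and define $\tilde U(s,\tilde w,z)$ in the same way.
For $x\in\Sigma$, the function
\[
F(s,w,\tilde w,z)=\tau\hat\chi(s)\bigl[(N_s+zL_s)(QU-\tilde Q\tilde U)\bigr](x)
=\sum F_{ijnk}\,s^iw^j\tilde w^nz^k
\]
is holomorphic on a polydisc about $0$ that does not depend on $x$.
By Proposition~\ref{prop:fwd} and Lemma~\ref{lem:green},
$F(s,s^\alpha,s^{\tilde\alpha},z_s)$ is the Laplace transform of
$(\tilde u-u)(x,\cdot)$ for small $s>0$.
This trace is supported in $[0,t_0]$, so its transform is entire.

On the other hand, substitution into the Taylor series of $F$ gives an
asymptotic expansion in the functions $s^{\kappa+2k}(\log s)^k$, where
$\kappa=i+j\alpha+n\tilde\alpha$.
Only finitely many terms lie below any given order, and such expansions are
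unique.
Since $p_+\ne p_-$, the absence of logarithms means that
\[
\sum_{i+j\alpha+n\tilde\alpha=\kappa}F_{ijnk}=0
\qquad\mbox{for all }\kappa\mbox{ and all }k\ge1 .
\]
By absolute convergence, $F(s,s^\alpha,s^{\tilde\alpha},z)$ is therefore
independent of $z$.
If $\alpha=\tilde\alpha$ is irrational, then $\kappa$ determines $i$ and $j+n$,
so $F(s,w,w,z)$ is independent of $z$ for all small $s$ and $w$.

To cover both conclusions, consider any two families $q_s,\tilde q_s$ tending
to zero in $L^\infty(\Omega)$.
Let $U_s(z)=(I+(N_s+zL_s)q_s)^{-1}e_s$, define $\tilde U_s(z)$ likewise, and
put $f_s(z)=q_sU_s(z)-\tilde q_s\tilde U_s(z)$.
We have shown that the identity
\begin{equation}\label{star}
(N_s+zL_s)f_s(z)=N_sf_s(0)\ \mbox{ on }\Sigma,
\qquad\mbox{for all small }s>0\mbox{ and small }|z|,
\end{equation}
holds for the pair $Q(s,s^\alpha)$, $\tilde Q(s,s^{\tilde\alpha})$.
If $\alpha=\tilde\alpha$ is irrational, it also holds for the pair $Q(s,w)$,
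$\tilde Q(s,w)$ with any fixed small $w$.

\begin{lemma}\label{lem:orth}
Assume \eqref{star}, and define $T_s$, $\tilde T_s$ and $\mathcal R_s$ by means
of \eqref{TH}.
For small $s>0$,
\[
\int_\Omega e^{\zeta\cdot y}\,(T_s-\tilde T_s)h\,dy=0
\qquad\mbox{for all }h\in\mathcal R_s\mbox{ and all }\zeta\in\C^3
\mbox{ with }\zeta\cdot\zeta=s^2p_-^2 .
\]
\end{lemma}

\begin{proof}
Fix $s$ and a small $z$, and put $f=f_s(z)-f_s(0)$.
Inserting $N_s=G_s-z_sL_s$ in \eqref{star} gives
\[
G_sf=L_s\bigl((z_s-z)f_s(z)-z_sf_s(0)\bigr)\quad\mbox{on }\Sigma .
\]
Regard both sides as functions of $x'$ on the plane $x_3=0$.
By \eqref{somm}, the Fourier transform of the left side is
\begin{equation}\label{ft}
\frac1{\mu_-+\mu_+}\int_\Omega e^{-i\xi\cdot y'+\mu_-y_3}f(y)\,dy .
\end{equation}
This decays exponentially, so the left side is real analytic and square
integrable.
By \eqref{L}, the right side is entire of exponential type.
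The two sides therefore agree on $\R^2$.

By the Paley--Wiener theorem \cite[Ch.~III, \S4]{SW}, a square integrable
function that extends to an entire function of exponential type has a
compactly supported Fourier transform.
As \eqref{ft} is real analytic in $\xi$, it vanishes identically.
Continuing to complex $\xi$ near $0$, we see that $\int e^{\zeta\cdot y}f\,dy$
vanishes on an open part of the connected complex manifold
$\zeta\cdot\zeta=s^2p_-^2$, and hence on all of it.
Since $L_s(x,\cdot)$ is a superposition of these exponentials, also $L_sf=0$.

The definitions give $q_sU_s=T_sH_s$ and $H_s=e_s-zL_s(q_sU_s)$, and likewise
for the second medium.
Consequently $\tilde H_s-H_s=zL_sf_s(z)=zL_sf_s(0)$, and
\[
(T_s-\tilde T_s)H_s(z)=f_s(z)+z\tilde T_sL_sf_s(0).
\]
It follows that $\int e^{\zeta\cdot y}(T_s-\tilde T_s)H_s(z)\,dy$ is an affine
function of $z$, first near $0$ and then, by continuation, on all of $\C$.
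Thus all its principal parts vanish.
\end{proof}

The remaining ingredient is that one harmonic polynomial of each degree is
enough.

\begin{lemma}\label{lem:complete}
Let $\varrho\in L^\infty(\Omega)$, and for each $d\ge0$ let $h_d$ be a harmonic
polynomial of degree exactly $d$.
If $\int_\Omega\varrho\,h_d\,e^{\zeta\cdot y}dy=0$ for all $d$ and all $\zeta$ in
$\mathcal N=\{\zeta\in\C^3\setminus\{0\}:\zeta\cdot\zeta=0\}$, then $\varrho=0$.
\end{lemma}

\begin{proof}
The entire function $W(\zeta)=\int\varrho\,e^{\zeta\cdot y}dy$ satisfies
$h_d(\partial_\zeta)W=0$ on $\mathcal N$.
Suppose that all derivatives of $W$ of order less than $d$ vanish on
$\mathcal N$; for $d=0$ this is vacuous.
Near each point of the smooth hypersurface $\mathcal N$ we can then write
$W=(\zeta\cdot\zeta)^dW_d$ with $W_d$ holomorphic.
If $h_d^{\rm top}$ is the homogeneous part of $h_d$ of degree $d$, then
\[
0=h_d(\partial_\zeta)W=2^d\,d!\,h_d^{\rm top}(\zeta)\,W_d(\zeta)
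\quad\mbox{on }\mathcal N .
\]
A nonzero harmonic polynomial is not divisible by the irreducible polynomial
$\zeta\cdot\zeta$, so $h_d^{\rm top}$ vanishes on no open part of $\mathcal N$.
Hence $W_d=0$ on $\mathcal N$, and the derivatives of $W$ of order $d$ vanish
there too.
By induction $W$ vanishes to infinite order on $\mathcal N$, so $W=0$ and
$\varrho=0$.
\end{proof}

Now assume \eqref{lead} and \eqref{star}, and suppose that
$s^{-\kappa}(q_s-\tilde q_s)\to\varrho$ in $L^\infty(\Omega)$ for some $\kappa$.
The identity
\[
T_s-\tilde T_s=(I+\tilde q_sN_s)^{-1}(q_s-\tilde q_s)(I+N_sq_s)^{-1}
\]
shows that $s^{-\kappa}(T_s-\tilde T_s)$ tends in norm to multiplication by
$\varrho$.
For $\zeta\in\mathcal N$, the vector
$\zeta_s=\zeta+s^2p_-^2\bar\zeta/(2|\zeta|^2)$ satisfies
$\zeta_s\cdot\zeta_s=s^2p_-^2$.
Apply Lemma~\ref{lem:orth} with $\zeta_s$ and with the functions $h_{d,s}$ of
Proposition~\ref{prop:res}, divide by $s^\kappa$, and let $s\downarrow0$.
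This gives $\int\varrho\,h_de^{\zeta\cdot y}dy=0$, and
Lemma~\ref{lem:complete} yields the following.

\begin{proposition}\label{prop:key}
Let $q_s,\tilde q_s\to0$ in $L^\infty(\Omega)$ satisfy \eqref{star}, and let
$q_s$ satisfy \eqref{lead}.
If $s^{-\kappa}(q_s-\tilde q_s)$ has a limit in $L^\infty(\Omega)$ as
$s\downarrow0$, then that limit is zero.
\end{proposition}

The difference $Q(s,s^\alpha)-\tilde Q(s,s^{\tilde\alpha})$ is an absolutely
convergent series in powers of $s$ whose exponents increase to infinity.
If it were not zero, it would have a nonzero leading coefficient.
So whenever $Q(s,s^\alpha)$ satisfies \eqref{lead}, equal observations imply
\begin{equation}\label{equal}
Q(s,s^\alpha)=\tilde Q(s,s^{\tilde\alpha})\quad\mbox{for all small }s>0 .
\end{equation}

In model {\sc s} with $b\not\equiv0$, condition \eqref{lead} holds with
$\gamma=\alpha$ and $q_0=b\ge0$, whatever the sound speed.
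Then \eqref{equal} reads
$s^2m+s^\alpha b=s^2\tilde m+s^{\tilde\alpha}\tilde b$, and comparing powers
proves our main result.

\begin{theorem}\label{th:S}
In the setting of section~\ref{sec:model}, let $(c,b,\alpha)$ and
$(\tilde c,\tilde b,\tilde\alpha)$ be media of type {\sc s} with
$b\not\equiv0$.
Let $\Sigma$ be a nonempty open subset of the plane $x_3=0$ and let $t_0\ge0$.
If $u=\tilde u$ on $\Sigma\times(t_0,\infty)$ for one incident plane wave, then
\[
c=\tilde c,\quad b=\tilde b\quad\mbox{almost everywhere},
\qquad\mbox{and}\quad\alpha=\tilde\alpha .
\]
\end{theorem}

In model {\sc fz}, \eqref{lead} holds with $\gamma=2$ and $q_0=m$ if $m$ is
nondegenerate, and \eqref{equal} follows.

Alternatively, suppose that $\alpha=\tilde\alpha$ is irrational and
$b_1\not\equiv b_2$.
For nonreal $w$, the function
\[
\Im m_w=-c^{-2}\,\frac{(b_1-b_2)\,\Im w}{|1+b_1w|^2}
\]
has one sign and is not identically zero.
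Thus $\int m_w|h|^2\ne0$ for every polynomial $h\ne0$, and the Gram matrices of
$m_w$ in real bases of $\mathcal P_\ell$ and $\mathcal H_\ell$ are invertible.
Their determinants are holomorphic in $w$, so $m_w$ is nondegenerate for all
but countably many small real $w$.
For each such $w$, Proposition~\ref{prop:key} applies to $s^2m_w$ and
$s^2\tilde m_w$ and gives $m_w=\tilde m_w$.
By continuity in $w$ we again have \eqref{equal}.

In either case, dividing \eqref{equal} by $s^2$ and letting $s\downarrow0$
gives $c=\tilde c$.
What remains of \eqref{equal} is
\[
\frac{(b_1-b_2)s^\alpha}{1+b_1s^\alpha}
=\frac{(\tilde b_1-\tilde b_2)s^{\tilde\alpha}}{1+\tilde b_1s^{\tilde\alpha}},
\]
and its first two terms identify the damping.

\begin{theorem}\label{th:FZ}
Let two media of type {\sc fz} satisfy $u=\tilde u$ on
$\Sigma\times(t_0,\infty)$ for one incident plane wave.
Assume that either
\begin{itemize}
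\item[(i)] $m$ is nondegenerate, or
\item[(ii)] $\alpha=\tilde\alpha$ is irrational and $b_1\not\equiv b_2$.
\end{itemize}
Then $c=\tilde c$ and $b_1-b_2=\tilde b_1-\tilde b_2$ almost everywhere.
Moreover $b_1=\tilde b_1$ and $b_2=\tilde b_2$ almost everywhere on
$\{b_1>b_2\}$, and $\alpha=\tilde\alpha$ if this set has positive measure.
\end{theorem}

Where $b_1=b_2$, both coefficients cancel from \eqref{Q}, so nothing more can
be recovered there.
Taking $b_1=b_2=0$ in (i) gives a statement for the ordinary wave equation.

\begin{corollary}\label{cor}
Let $D=0$ and $c\not\equiv c_0$, with $c\le c_0$ everywhere or $c\ge c_0$
everywhere.
Then the observations \eqref{obs} of one plane wave distinguish $c$ from every
other sound speed admitted in section~\ref{sec:model}, whatever the sign of its
contrast.
\end{corollary}

\section{Ill-posedness and limits of the result}\label{sec:ill}

The proof indicates why the inversion should be very unstable.
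The polynomials of degrees $\ell$ and $\ell+1$ come from poles with $|z|$ of
order $s^{-\gamma-2\ell}$, while the experiment supplies only the value
$z=z_s$, which tends to zero.
Reaching these poles takes analytic continuation, and it uses the trace on an
unbounded time interval.
We claim no stability estimate.

The sign condition on $b$ in Theorem~\ref{th:S} cannot be dropped.
Take a nonzero real $\varphi\in C_c^\infty(\Omega)$ with $|\nabla\varphi|<p_-$
and put $\psi=\eta_0\cdot x'+\nu_-x_3+\varphi$.
In the lower half space, $u=\tau\chi(t+\psi)$ solves
\[
|\nabla\psi|^2u_{tt}-\triangle u+(\triangle\varphi)u_t=0,
\]
and it agrees with $u^0$ outside $\Omega$.
So all the media with $c=1/|\nabla\psi|$ and $b=\triangle\varphi$ are invisible
to this wave.
Differentiating with respect to $\varphi$ also shows that, for $\alpha=1$, the
linearisation in $(c,b)$ at the background is not injective.
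Theorem~\ref{th:S} therefore depends on multiple scattering.

Two cases are not settled here.
If $p_+=p_-$, the logarithm in Lemma~\ref{lem:green} disappears, and the
argument says nothing about a homogeneous background.
If the contrast $m$ is degenerate, we have no result for the undamped equation
or for Zener damping outside case (ii) of Theorem~\ref{th:FZ}.
Such contrasts are exceptional: each line $m+\theta1_\Omega$, $\theta\in\R$,
contains at most countably many of them.

\end{document}
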